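\documentclass[twoside,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vN}{\mathrm{vN}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Reaching the optimal code size within one bit\\ via von Neumann measurement, and its use}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Discarding half of the codewords is an old device of classical information theory. It costs one bit, and it turns a bound on the average error into a bound on the maximal error. We show that in the quantum setting the same bit can pay for something else. It lets us replace an arbitrary decoding measurement by a von Neumann measurement, with no ancilla and with no increase of the average error.

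The problem is the following. The sender chooses one of $M$ messages, and the receiver has to find it by measuring the output of a channel. If each use of the channel turns a letter $x$ into a state $\rho_x$, the best rate is the Holevo capacity
\begin{equation}
C=\max_{\mu}\Big[S\Big(\sum_x\mu(x)\rho_x\Big)-\sum_x\mu(x)S(\rho_x)\Big],
\end{equation}
where $S$ is the von Neumann entropy \cite{Holevo98,SW}. The usual decoders are POVMs, and a POVM in general needs an auxiliary system. A von Neumann measurement measures one observable of the received system itself. Let $M(\eps)$ and $M_{\vN}(\eps)$ be the largest numbers of messages that the two kinds of decoder allow at average error $\eps$. We ask how much smaller the second number can be.

Farkas \cite{Farkas} showed, by orthogonalising typical subspaces, that von Neumann decoders reach $C$. Winter had remarked that his greedy construction can also be made projective, which gives $\log M_{\vN}(\eps)\ge nC-O(\sqrt n)$ for $n$ uses \cite{Winter}. Pure-state channels are treated in \cite{Guha}. The sequential decoder of \cite{GLM} uses projections that do not commute, so as a whole it is a POVM. The closest earlier results are two comparisons that hold for every code. De la Salle's orthogonalisation theorem \cite[Theorem 1.2]{dlS}, applied to the average output state and combined with the triangle inequality, turns a POVM of error $\eps$ into a von Neumann measurement of error at most $(1+3\sqrt2)^2\eps\approx 27.5\,\eps$. Kotowski and Oszmaniec \cite[Proposition 1]{KO} show that a von Neumann measurement can keep the fraction $0.02$ of the success probability. These comparisons preserve exponents, but neither preserves a given error probability.

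We prove that for every channel with finite-dimensional output, every block length and every $0\le\eps<1$,
\begin{equation}\label{onebit}
\log M(\eps)-1\;\le\;\log M_{\vN}(\eps)\;\le\;\log M(\eps).
\end{equation}
Thus every asymptotic expansion of the optimal code size holds for von Neumann decoders down to the constant term. If no codeword may be discarded, we obtain error at most $2\eps/(1+\eps)$. The factor $2$ here is the best possible. The loss in (\ref{onebit}) has the right order, since for every $0<\eps<1$ some channels must lose a constant fraction of their messages. We do not determine the best fraction that can always be kept, but we show that it lies between $1/2$ and $\cos^2(\pi/8)<0.86$.

The first use is for compound channels. Farkas treated the capacity of finite families. In Section \ref{sec:compound} the family is arbitrary. A single von Neumann measurement attains its optimal error exponent, and it attains its optimal code size at the price of $O(\log n)$ further uses and $1/n$ further error.

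The second use is practical. The decoder is given by an explicit recipe, and it can be carried out with one yes/no measurement per message bit, as in the bisection scheme of \cite{Farkas}.

Selecting eigenvectors of the POVM and orthogonalising them by a polar decomposition is the pattern of \cite{dlS} and of the works that it builds on. We also borrow sampling by leverage scores \cite{SS} and pipage rounding \cite{AS,CCPV}. The new step is to compute the sampling probabilities inside a random subcode. The room freed by the discarded codewords then pays for the error of the orthogonalisation.

\section{Notations and basic lemmas}\label{sec:notation}

The receiver's Hilbert space $\cH$ has finite dimension $d$, and $\log$ is to base $2$. A POVM is a family $E_i\ge0$ with $\sum_iE_i=I$. It is a von Neumann measurement if all its elements are projections, of any rank including zero. These projections are then mutually orthogonal.

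For our purposes a channel is the set $\cW$ of states that the sender can produce on $\cH$. For $n$ uses of a quantum channel, $\cW$ may contain the outputs of all inputs, entangled or not. A code is a list $\rho_1,\dots,\rho_M\in\cW$, with repetitions allowed. Its error under the decoder $(E_i)$ is
\begin{equation}
1-\frac1M\sum_{i=1}^M\Tr\rho_iE_i .
\end{equation}
Let $e(\cW,M)$ be the infimum of the error over codes of size $M$ and POVMs. Let $M(\cW,\eps)$ be the largest size of a code with error at most $\eps<1$. It is finite because $\sum_i\Tr\rho_iE_i\le d$. The subscript $\vN$ restricts the decoder to von Neumann measurements on $\cH$.

We need the standard conditions for an optimal measurement.

\begin{lemma}[\cite{Holevo73,YKL}]\label{lem:opt}
Let $\sigma_1,\dots,\sigma_M\ge0$, and let the POVM $(E_i)$ maximise $\sum_i\Tr\sigma_iE_i$. There is an operator $Y$ such that $Y\ge\sigma_i$ and $(Y-\sigma_i)E_i=0$ for all $i$.
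\end{lemma}

Fix such $\sigma_i$, $E_i$ and $Y$, and write the spectral decompositions as
\begin{equation}
E_i=\sum_{j\in J_i}\lambda_j\proj{v_j},\qquad 0<\lambda_j\le1,
\end{equation}
with disjoint index sets $J_i$. By Lemma \ref{lem:opt},
\begin{equation}\label{slack}
\sigma_i\ket{v_j}=Y\ket{v_j}\qquad(j\in J_i).
\end{equation}
Put $y_j=\me{v_j}{Y}{v_j}\ge0$ and
\begin{equation}
T=\sum_i\Tr\sigma_i,\qquad P=\Tr Y=\sum_j\lambda_jy_j,\qquad Q=\sum_i\Tr YE_i^2=\sum_j\lambda_j^2y_j .
\end{equation}
Then $P$ is the maximum of $\sum_i\Tr\sigma_iE_i$. The vectors with indices in one $J_i$ are orthonormal, so (\ref{slack}) gives $\sum_jy_j\le T$. The Cauchy--Schwarz inequality and $2\lambda-1\le\lambda^2\le\lambda$ now give
\begin{equation}\label{PQ}
P^2\le TQ,\qquad 2P-T\le Q\le P .
\end{equation}

A von Neumann measurement has room for only $d$ vectors. The next lemma lets us respect this limit and still calculate with independent choices.

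\begin{lemma}\label{lem:round}
Let $K$ be a finite set, and let $p_j\in[0,1]$, $j\in K$, satisfy $\sum_jp_j\le d$. Let $R\subseteq K$ contain each $j$ independently with probability $p_j$. There is a random set $U\subseteq K$, whose law depends only on the $p_j$, such that $|U|\le d$ always and
\begin{equation}
\EE\,G(U)\ge\EE\,G(R)
\end{equation}
for every function of the form
\begin{equation}\label{Gform}
G(B)=2\Tr\Big(\sum_{j\in B}\proj{x_j}\Big)^{1/2}-\sum_{j\in B}b_j,\qquad x_j\in\cH,\quad b_j\in\mathbb R .
\end{equation}
\end{lemma}

The proof is in the appendix. The last lemma is the usual dual bound attached to the square-root measurement. We use it only in the examples.

\begin{lemma}\label{lem:dual}
Let $\psi_1,\dots,\psi_s$ be unit vectors with Gram matrix $\Gamma$, and suppose that $(\sqrt\Gamma)_{jj}\le g$ for all $j$. If $F_j\ge0$ and $\sum_jF_j\le I$, then $\sum_j\me{\psi_j}{F_j}{\psi_j}\le g^2s$.
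\end{lemma}

\begin{proof}
Let $\omega=\sum_j\proj{\psi_j}$. With the inverse taken on the support, $\me{\psi_j}{\omega^{-1/2}}{\psi_j}=(\sqrt\Gamma)_{jj}\le g$. Hence $\proj{\psi_j}\le g\sqrt\omega$, and the sum is at most $g\Tr\sqrt\omega=g\Tr\sqrt\Gamma\le g^2s$.
\end{proof}

\section{Reaching the optimal error with von Neumann measurement}\label{sec:main}

\subsection{Coding/Decoding}\label{sec:scheme}

Let $M\ge2$ and $1\le m\le M$. For a code we take $\sigma_i=\rho_i/M$, but the construction makes sense for any $\sigma_i\ge0$. We keep the notation of Section \ref{sec:notation}.

The coding is a random restriction. Choose $A\subseteq\{1,\dots,M\}$ uniformly among the sets of size $m$. The sender uses only the messages in $A$, with their original codewords.

For the decoding put
\begin{equation}
E_A=\sum_{i\in A}E_i,\qquad J_A=\bigcup_{i\in A}J_i,
\end{equation}
and for $j\in J_A$ define
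\begin{equation}\label{pj}
h_j=\me{v_j}{E_A}{v_j},\qquad p_j=\frac{\lambda_j}{h_j}.
\end{equation}
Since $E_A\ge\lambda_j\proj{v_j}$, we have $0<p_j\le1$, and $v_j$ lies in the support of $E_A$. Taking the inverse on this support, the Cauchy--Schwarz inequality gives $1\le h_j\me{v_j}{E_A^{-1}}{v_j}$. Therefore
\begin{equation}\label{budget}
\sum_{j\in J_A}p_j\le\sum_{j\in J_A}\lambda_j\me{v_j}{E_A^{-1}}{v_j}=\operatorname{rank}E_A\le d .
\end{equation}
So Lemma \ref{lem:round} supplies a random set $U\subseteq J_A$ with $|U|\le d$. Form the operator
\begin{equation}\label{X}
X=\sum_{j\in U}\sqrt{h_j}\;Y\ket{v_j}\langle j|\;:\;\mathbb C^{U}\to\cH .
\end{equation}
Because $|U|\le d$, it has a polar decomposition $X=V|X|$ in which $V$ is an isometry. We fix one such $V$ for each pair $(A,U)$. The vectors $\ket{u_j}=V\ket j$ are orthonormal. Define
\begin{equation}
\Pi_i=\sum_{j\in U\cap J_i}\proj{u_j}\qquad(i\in A),
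\end{equation}
and add the remaining projection $I-VV^*$ to the $\Pi_i$ with the smallest index. Then $(\Pi_i)_{i\in A}$ is a von Neumann measurement on $\cH$.

\subsection{The error probability of decoding}

Throughout the paper we write
\begin{equation}\label{c}
c=\max\Big\{1,\;\frac{2(m-1)}{M-1}\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that some POVM decodes $\rho_1,\dots,\rho_M$ with error at most $\eps$. Then there are a set $A$ of $m$ messages and a von Neumann measurement $(\Pi_i)_{i\in A}$ on $\cH$ such that
\begin{equation}\label{mainbound}
1-\frac1m\sum_{i\in A}\Tr\rho_i\Pi_i\;\le\;\frac{c\,\eps}{1+(c-1)\eps}.
\end{equation}
The scheme of Section \ref{sec:scheme} satisfies this bound in expectation. The bound equals $\eps$ for $m=\lceil M/2\rceil$, and it equals $2\eps/(1+\eps)$ for $m=M$.
\end{theorem}

The main estimate is in the following lemma, which will be used again for compound channels.

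\begin{lemma}\label{lem:main}
For arbitrary $\sigma_i\ge0$ and every $\kappa>0$, the scheme satisfies
\begin{equation}\label{key}
\EE\sum_{i\in A}\Tr\sigma_i\Pi_i\;\ge\;\frac mM\Big(2\kappa P-\kappa^2\big[cP-(c-1)Q\big]\Big).
\end{equation}
\end{lemma}

\begin{proof}
First fix $A$. Put $a_j=\kappa h_j$, and for $B\subseteq J_A$ let
\begin{equation}
Z_B=\sum_{j\in B}a_j\proj{v_j},\qquad G(B)=2\Tr(YZ_BY)^{1/2}-\Tr YZ_B .
\end{equation}
This $G$ has the form (\ref{Gform}), with $x_j=\sqrt{a_j}\,Yv_j$ and $b_j=a_jy_j$.

Let $j\in U\cap J_i$. The expectation of $\sigma_i$ in the vector $u_j-\sqrt{a_j}\,v_j$ is nonnegative. Expanding it and using (\ref{slack}), we get
\begin{equation}
\me{u_j}{\sigma_i}{u_j}\ge2\sqrt{a_j}\,\operatorname{Re}\me{u_j}{Y}{v_j}-a_jy_j .
\end{equation}
By the choice of $V$,
\begin{equation}
\sum_{j\in U}\sqrt{a_j}\,\me{u_j}{Y}{v_j}=\sqrt\kappa\,\Tr V^*X=\sqrt\kappa\,\Tr|X|=\Tr(YZ_UY)^{1/2}.
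\end{equation}
Summing over $j\in U$ shows that $\sum_{i\in A}\Tr\sigma_i\Pi_i\ge G(U)$. By Lemma \ref{lem:round}, it is now enough to bound $\EE\,G(R)$, where $R$ contains each $j\in J_A$ independently with probability $p_j$.

For $Z\ge0$ we have $\Tr(YZY)^{1/2}=\|Z^{1/2}Y\|_1\ge\Tr YZ^{1/2}$. Also $2Z^{1/2}\ge3Z-Z^2$, because
\begin{equation}
2t-3t^2+t^4=t(t-1)^2(t+2)\ge0\qquad(t\ge0).
\end{equation}
Since $Y\ge0$, these two inequalities give
\begin{equation}\label{quad}
G(R)\ge\Tr Y(2Z_R-Z_R^2).
\end{equation}
From (\ref{pj}) we have $p_ja_j=\kappa\lambda_j$ and $p_j(1-p_j)a_j^2=\kappa^2\lambda_j(h_j-\lambda_j)$. By independence,
\begin{equation}\label{moments}
\EE Z_R=\kappa E_A,\qquad
\EE Z_R^2=\kappa^2E_A^2+\kappa^2\sum_{j\in J_A}\lambda_j(h_j-\lambda_j)\proj{v_j}.
\end{equation}
So, given $A$, the expectation of $\sum_{i\in A}\Tr\sigma_i\Pi_i$ is at least
\begin{equation}\label{givenA}
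2\kappa\Tr YE_A-\kappa^2\Tr YE_A^2-\kappa^2\sum_{j\in J_A}\lambda_jy_j(h_j-\lambda_j).
\end{equation}

Now we average over $A$. Let $r=(m-1)/(M-1)$. A given message lies in $A$ with probability $m/M$, and two distinct messages both do with probability $rm/M$. Since $\sum_{i\ne l}E_iE_l=I-\sum_iE_i^2$,
\begin{equation}
\EE\Tr YE_A=\frac mM\,P,\qquad
\EE\Tr YE_A^2=\frac mM\big[Q+r(P-Q)\big].
\end{equation}
For $j\in J_i$ and $i\in A$ we have $h_j-\lambda_j=\sum_{l\in A\setminus\{i\}}\me{v_j}{E_l}{v_j}$. Its expectation, given $i\in A$, is $r(1-\lambda_j)$. Thus
\begin{equation}\label{third}
\EE\sum_{j\in J_A}\lambda_jy_j(h_j-\lambda_j)=\frac mM\,r(P-Q).
\end{equation}
The average of (\ref{givenA}) is therefore
\begin{equation}
\frac mM\Big(2\kappa P-\kappa^2\big[Q+2r(P-Q)\big]\Big).
\end{equation}
Since $P\ge Q$ and $2r\le c$, this gives (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
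The right side of (\ref{mainbound}) increases with $\eps$, so we may assume that $\eps$ is the minimal error. With $\sigma_i=\rho_i/M$ we have $T=1$ and $P=1-\eps$. By (\ref{PQ}), $Q\ge P^2$, so
\begin{equation}
cP-(c-1)Q\le P\big[c-(c-1)P\big]=P\big[1+(c-1)\eps\big].
\end{equation}
Lemma \ref{lem:main} with $\kappa=1/(1+(c-1)\eps)$ gives
\begin{equation}
\EE\,\frac1m\sum_{i\in A}\Tr\rho_i\Pi_i\ge\frac{1-\eps}{1+(c-1)\eps}.
\end{equation}
This is (\ref{mainbound}) in expectation, and some realisation is at least as good as the mean. Finally, $c=1$ for $m=\lceil M/2\rceil$ and $c=2$ for $m=M$.
\end{proof}

\begin{corollary}\label{cor:main}
For every $\cW$, every $0\le\eps<1$ and every $M\ge1$,
\begin{gather}
\big\lceil M(\cW,\eps)/2\big\rceil\le M_{\vN}(\cW,\eps)\le M(\cW,\eps),\label{cor1}\\
e(\cW,M)\le e_{\vN}(\cW,M)\le\min\Big\{e(\cW,2M-1),\;\frac{2e(\cW,M)}{1+e(\cW,M)}\Big\}.\label{cor2}
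\end{gather}
\end{corollary}

Every achievability bound now has a von Neumann version. For example, Cheng \cite[Theorem 1]{Cheng} proved for a channel $x\mapsto\rho_x$ and any input distribution $\mu$ that
\begin{equation}
e(\cW,M)\le\sum_x\mu(x)\Tr\big[\rho_x\wedge(M-1)\bar\rho\big],
\end{equation}
where $\bar\rho=\sum_x\mu(x)\rho_x$ and $a\wedge b=(a+b-|a-b|)/2$. By (\ref{cor2}) the same bound holds for $e_{\vN}(\cW,M)$ with $2(M-1)$ in place of $M-1$.

For $n$ uses of a classical-quantum channel with a finite input alphabet, (\ref{cor1}) and the expansion of Tomamichel and Tan \cite{TT} give, for $0<\eps<1$,
\begin{equation}
\log M_{\vN}(\eps)=nC+\sqrt{nV_\eps}\,\Phi^{-1}(\eps)+o(\sqrt n).
\end{equation}
Here $V_\eps$ is the channel dispersion and $\Phi$ is the standard normal distribution function. The remainder differs from that of the best POVM codes by at most one bit. By (\ref{cor2}), the optimal error probabilities of the two kinds of decoder agree within a factor $2$, and so do the optimal success probabilities. This holds at every rate, including the rates where the reliability function is unknown.

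\subsection{The limits of the method}

The next theorem applies to all von Neumann decoders, however they are constructed. Put $\gamma=\cos^2(\pi/8)$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For every $M\ge3$ there are $M$ states with minimal POVM error $1/M$ for which every von Neumann measurement has error at least
\begin{equation}
1-\Big(1-\frac1{M+\sqrt M}\Big)^2=\frac{2-o(1)}M .
\end{equation}
\item[(b)] For every $0<\eps<1$ there is a sequence of finite sets $\cW_q$ with $M(\cW_q,\eps)\to\infty$ and
\begin{equation}
\limsup_{q\to\infty}\frac{M_{\vN}(\cW_q,\eps)}{M(\cW_q,\eps)}\le\frac{2+\gamma}3<0.96 .
\end{equation}
For $\eps\ge1/2$ the bound can be lowered to $\gamma<0.86$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take the vertices $\psi_1,\dots,\psi_M\in\mathbb C^{M-1}$ of a regular simplex, with inner products $-1/(M-1)$. The POVM $\frac{M-1}M\proj{\psi_j}$ has error $1/M$. It is optimal, because the sum of the success probabilities cannot exceed the dimension.

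A von Neumann measurement has at most $M-1$ nonzero elements. The Gram matrix of any $M-1$ vertices has the eigenvalue $M/(M-1)$ with multiplicity $M-2$, and the eigenvalue $1/(M-1)$ once. By symmetry its square root has the constant diagonal
\[
g=\frac{(M-2)\sqrt M+1}{(M-1)^{3/2}} .
\]
By Lemma \ref{lem:dual} the success probability is at most
\[
\frac{(M-1)g^2}M=\Big(1-\frac1{M+\sqrt M}\Big)^2 .
\]

(b) We use the well-known equiangular frames that come from conference matrices, see \cite{SH}. Let $q$ be a power of two. Starting from the $1\times1$ zero matrix, the recursion
\[
\Omega\mapsto\begin{pmatrix}\Omega&\Omega+I\\ \Omega-I&-\Omega\end{pmatrix}
\]
produces a real skew-symmetric matrix $\Omega$ of order $2q$ with off-diagonal entries $\pm1$ and $\Omega^2=-(2q-1)I$. The matrix $I+\mathrm i\Omega/\sqrt{2q-1}$ has eigenvalues $0$ and $2$, each with multiplicity $q$. So it is the Gram matrix of unit vectors $\psi_1,\dots,\psi_{2q}\in\mathbb C^q$ with $\sum_j\proj{\psi_j}=2I$.

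Any $q$ of these vectors have a Gram matrix $I+\Delta$, where $\Delta$ is Hermitian and purely imaginary, $\|\Delta\|\le1$, and $(\Delta^2)_{jj}=(q-1)/(2q-1)$. The matrices $\sqrt{I+\Delta}$ and $\sqrt{I-\Delta}$ are complex conjugates, so they have the same diagonal. Their mean is $f(\Delta^2)$, where $f(t)=\big((1+\sqrt{1-t})/2\big)^{1/2}$ is concave on $[0,1]$. By Jensen's inequality,
\[
\big(\sqrt{I+\Delta}\big)_{jj}\le f\big((\Delta^2)_{jj}\big)=\sqrt{\gamma_q},\qquad
\gamma_q=\frac12\Big(1+\sqrt{\frac q{2q-1}}\Big)\to\gamma .
\]
We apply Lemma \ref{lem:dual} to $q$ indices and bound any further term by $1$. For every index set $B$ and all $F_j\ge0$ with $\sum_jF_j\le I$ this gives
\begin{equation}\label{conf}
\sum_{j\in B}\me{\psi_j}{F_j}{\psi_j}\le\gamma_qq+\max\{|B|-q,0\}.
\end{equation}

In what follows, when several messages of a code have the same state, we add their projections together. This does not change the sum of the success probabilities.

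For $\eps\ge1/2$ let $\cW_q$ consist of the states $\proj{\psi_j}$. With the POVM $\frac12\proj{\psi_j}$ the success probabilities of the $2q$ states sum to $q$. Adding messages that are never decoded, we get $M(\cW_q,\eps)\ge\lfloor q/(1-\eps)\rfloor$. A von Neumann measurement has at most $q$ nonzero elements, so (\ref{conf}) gives $(1-\eps)M_{\vN}(\cW_q,\eps)\le\gamma_qq$. This proves the bound $\gamma$.

For general $\eps$ put $\delta=\min\{2\eps,1/2\}$, and let $\cW_q$ consist of the states
\[
\rho_j=(1-\delta)\proj j\oplus\delta\proj{\psi_j}\qquad\text{on }\mathbb C^{2q}\oplus\mathbb C^q .
\]
The POVM $\proj j\oplus\frac12\proj{\psi_j}$ decodes each of them with error $\delta/2$.

Consider a von Neumann code with $m$ messages and error at most $\eps$. Let $s\le\min\{m,2q\}$ be the number of states that have a nonzero projection $\Pi_j$. Let $B$ be the set of those whose projection has rank at least two. Counting dimensions gives $|B|-q\le2q-s$. A projection of rank one succeeds with probability at most $\|\rho_j\|=1-\delta$. For $j\in B$ the success probability is at most $1-\delta+\delta\me{\psi_j}{\Pi_j}{\psi_j}$. Applying (\ref{conf}) to the compressions of the $\Pi_j$ to $\mathbb C^q$, we get
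\[
m(1-\eps)\le(1-\delta)s+\delta(\gamma_qq+2q-s)=(1-2\delta)s+\delta(2+\gamma_q)q .
\]
If $\eps\le1/4$, then $\delta=2\eps$ and $s\le m$ give $m\le2q(2+\gamma_q)/3$, while $M(\cW_q,\eps)\ge2q$. If $\eps>1/4$, then $m\le(2+\gamma_q)q/(2(1-\eps))$, while adding messages as before gives $M(\cW_q,\eps)\ge\lfloor3q/(2(1-\eps))\rfloor$. In both cases the upper limit of the ratio is at most $(2+\gamma)/3$.
\end{proof}

\section{I. Use:\\ Coding for arbitrary compound channel}\label{sec:compound}

Let $\cX$ be a finite alphabet, and let $\cS$ be any nonempty set of maps $W$ from $\cX$ to the states on $\mathbb C^d$. The codeword $(x_1,\dots,x_n)$ is received as $W(x_1)\otimes\dots\otimes W(x_n)$, and neither party knows which $W\in\cS$ acts. The error of a code is the supremum of its average errors over $\cS$. This defines $e(\cS,n,M)$, $M(\cS,n,\eps)$ and their von Neumann versions. The codewords and the measurement are deterministic. Put $t=|\cX|d^2$.

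\begin{theorem}\label{thm:compound}
\begin{enumerate}
\item[(a)] For all $n$ and $M$,
\begin{equation}
e_{\vN}(\cS,n,M)\le2\min\big\{|\cS|,(n+1)^t\big\}\,e(\cS,n,M).
\end{equation}
\item[(b)] Suppose that
\begin{equation}\label{positive}
\inf_{W\in\cS}\max_{x,x'}\|W(x)-W(x')\|_1>0 .
\end{equation}
There is a constant $K_{\cS}$ such that for all $n\ge1$, $\eps\ge0$ and $0<\eta\le1/2$ with $\eps+\eta<1$,
\begin{equation}
M_{\vN}(\cS,n+k,\eps+\eta)\ge M(\cS,n,\eps),\qquad k=\big\lceil K_{\cS}\log(n/\eta)\big\rceil .
\end{equation}
\end{enumerate}
\end{theorem}

By (a), the two kinds of decoder have the same error exponent at every rate. The capacity of $\cS$ is the maximum over input distributions of the infimum over $\cS$ of the Holevo quantity \cite{BB}. It is zero if (\ref{positive}) fails. So by (b), von Neumann decoders reach the capacity of every compound channel, finite or not.

For the proof we need a form of Theorem \ref{thm:main} that does not refer to the states.

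\begin{theorem}\label{thm:operator}
Let $(E_i)_{i=1}^M$ be any POVM, let $1\le m\le M$ with $M\ge2$, and let $c$ be as in (\ref{c}). There is a random pair $(A,\Pi)$, with $A$ a uniformly distributed set of $m$ outcomes and $\Pi=(\Pi_i)_{i\in A}$ a von Neumann measurement, such that for every $i$
\begin{equation}
I-\EE\,[\,\Pi_i\mid i\in A\,]\le c\,(I-E_i).
\end{equation}
In particular, $\EE\,[\,\Pi_i\mid i\in A\,]\ge E_i$ when $m=\lceil M/2\rceil$.
\end{theorem}

\begin{proof}
Set $\Pi_i=0$ for $i\notin A$. Let $\mathcal C$ be the set of tuples $(\EE\,\Pi_i)_{i=1}^M$ that arise from random pairs with $A$ uniform. It is the average over $A$ of the convex hulls of compact sets, so it is convex and compact. We must show that it meets the closed convex set
\[
\mathcal D=\Big\{(X_i):\;X_i\ge\frac mM\big(cE_i-(c-1)I\big)\text{ for all }i\Big\}.
\]
If it does not, there are Hermitian $\sigma_i$ such that
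\[
\max_{\mathcal C}\sum_i\Tr\sigma_iX_i<\inf_{\mathcal D}\sum_i\Tr\sigma_iX_i .
\]
The infimum is then finite, which forces $\sigma_i\ge0$. Let $P,Q,T$ be the quantities of Section \ref{sec:notation} for these $\sigma_i$, computed from an optimal POVM. Since $\sum_i\Tr\sigma_iE_i\le P$, the infimum is at most $\frac mM[cP-(c-1)T]$. On the other hand, by Lemma \ref{lem:main} with $\kappa=1$ and by (\ref{PQ}), the maximum is at least
\[
\frac mM\big[(2-c)P+(c-1)Q\big]\ge\frac mM\big[cP-(c-1)T\big].
\]
This is a contradiction.
\end{proof}

\begin{remark}
Take $m=M$. A receiver who has private classical randomness can replace any POVM by a von Neumann measurement so that the error at most doubles, for every message and every received state at once. This covers the maximal error, and also channels that an adversary changes from letter to letter.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:compound}(a)]
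Errors are continuous in $W$, so we may assume that $\cS$ is compact. Consider the functions on $\cS$ that are polynomials of degree at most $n$ in the $t$ real coordinates of $W$. They form a space of dimension $D\le\min\{|\cS|,(n+1)^t\}$. As in Auerbach's lemma, take a basis $f_1,\dots,f_D$ and choose $W_1,\dots,W_D\in\cS$ that maximise $|\det(f_a(W_b))|$. The maximum is nonzero. By Cramer's rule, every $f$ in the space satisfies
\begin{equation}\label{auerbach}
|f(W)|\le\sum_{b=1}^D|f(W_b)|\qquad(W\in\cS).
\end{equation}

Take a code with POVM error $\eps$ on $\cS$. Let $\rho_i$ be the mean of the outputs of its $i$-th codeword under $W_1,\dots,W_D$. Theorem \ref{thm:main} gives a von Neumann measurement with error at most $2\eps$ on these $M$ states. Its average error on the channel $W$ is a nonnegative function $f(W)$ in our space, and $\sum_bf(W_b)\le2D\eps$. By (\ref{auerbach}), $f\le2D\eps$ on $\cS$.
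\end{proof}

For part (b) we remove the randomness from Theorem \ref{thm:operator} by Ahlswede's elimination technique \cite{Ahlswede}.

\subsection{Coding for arbitrary compound channel}

Take a code of size $M=M(\cS,n,\eps)$. We may assume that $M\ge2$. Apply Theorem \ref{thm:operator} to its POVM with $m=\lceil M/2\rceil$. Let $f(W)\in[0,1]$ be the average error of the random pair $(A,\Pi)$ on the channel $W$. Then $\EE f(W)\le\eps$ for all $W\in\cS$. For every realisation,
\begin{equation}\label{lip}
|f(W)-f(W')|\le n\max_x\|W(x)-W'(x)\|_1 .
\end{equation}
In the norm on the right, comparing volumes shows that $\cS$ has an $\eta/(4n)$-net of at most $(1+8n/\eta)^t$ of its own points. Draw
\[
L=\big\lfloor8t\eta^{-2}\ln(1+8n/\eta)\big\rfloor+1\ge2
\]
independent pairs $(A_s,\Pi^s)$. By Hoeffding's inequality, the mean of their errors at a given point of the net exceeds $\eps+\eta/4$ with probability at most $\exp(-L\eta^2/8)$. By the union bound, some draw avoids all these events. Fix it. By (\ref{lip}), the mean of the $L$ errors is at most $\eps+\eta/2$ for every $W\in\cS$.

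The new messages are the pairs $(s,i)$ with $i\in A_s$. There are $Lm\ge M$ of them. The sender transmits a prefix that carries $s$, followed by the old codeword of $i$.

\subsection{Decoding for arbitrary compound channel}

We first construct the prefix and its measurement. Fix a basis $H_1,\dots,H_{d^2}$ of the Hermitian operators on $\mathbb C^d$. Send a letter $d^2$ times, and measure the $l$-th output in an eigenbasis of $H_l$. This turns each $W$ into a classical channel $\widehat W$, with finite alphabets that do not depend on $W$. The outcome distribution determines all the numbers $\Tr H_lW(x)$. By the equivalence of norms there is $\beta>0$, depending only on the chosen basis, such that
\[
\|\widehat W(x)-\widehat W(x')\|_1\ge\beta\,\|W(x)-W(x')\|_1 .
\]
By (\ref{positive}) and Pinsker's inequality, the mutual information of $\widehat W$ under the uniform input is at least some $I_0>0$, for all $W\in\cS$.

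For such a class of classical channels, the theorem of Blackwell, Breiman and Thomasian \cite{BBT} gives $\beta'>0$ with the following property. For every large $k'$ there is a code of length $k'$ with at least $2^{k'I_0/2}$ messages and a deterministic decoder, whose error is at most $2^{-\beta'k'}$ for every message and every channel in the class. So $s$ can be sent with error at most $\eta/2$ in $O(\log(L/\eta))=O(\log(n/\eta))$ uses. The constants depend only on $\cS$, and we pad the prefix to length $k$.

The decoder of the prefix is a measurement in a fixed product basis followed by a function of the outcome. It is therefore a von Neumann measurement $(\Theta_s)$. The whole block is decoded by the projections
\begin{equation}
\Theta_s\otimes\Pi^s_i\qquad(1\le s\le L,\ i\in A_s),
\end{equation}
which sum to the identity. For every $W\in\cS$ the average error is at most $\eta/2+(\eps+\eta/2)$. This proves Theorem \ref{thm:compound}(b).\qed

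\section{II. Use: Practical considerations}

The decoder of Section \ref{sec:scheme} is found without any search over subcodes or bases. An optimal POVM and the operator $Y$ come from one semidefinite program. After that we diagonalise the $E_i$, draw $A$, compute the numbers (\ref{pj}), round them in at most $Md$ elementary random steps, and take one singular value decomposition.

The measurement can be made one bit at a time by the bisection of \cite{Farkas}; see also \cite{RG}. Suppose that the earlier answers have confined the message to $B\subseteq A$. Split $B$ into two nearly equal parts, and measure the projection $\sum_{i\in B'}\Pi_i$ of the first part $B'$ against its complement. All these projections commute, and the product of those along the path to $i$ is $\Pi_i$. So the procedure stops after at most $\lceil\log m\rceil$ steps, and it outputs $i$ with probability exactly $\Tr\rho\,\Pi_i$.

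Together with Theorem \ref{thm:main} this gives a statement at finite length. If some POVM decodes $2^{b+1}-1$ messages with error $\eps$, then $b$ yes/no von Neumann measurements on the received system decode $2^b$ of them with error at most $\eps$. We are counting measurements here. We make no claim about the number of elementary gates inside one measurement, and the construction works with matrices whose size grows exponentially with the block length.

A small ancilla reduces the loss further. Suppose that the receiver has a $k$-dimensional system in a pure state $\ket0$. Replace $h_j$ in the definitions of $p_j$, $X$ and $a_j$ by
\[
h_j'=\lambda_j+\frac{h_j-\lambda_j}k .
\]
Then $p_j\le1$, and $h_j'\ge h_j/k$ gives $\sum_jp_j\le kd$ by (\ref{budget}). Hence we can select up to $kd$ vectors, let $X$ map into $\cH\otimes\ket0$, and choose the isometry $V$ into $\cH\otimes\mathbb C^k$. In the proof of Lemma \ref{lem:main}, the only change is that the last sum in (\ref{moments}) is divided by $k$. So Theorem \ref{thm:main} holds with
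\begin{equation}
c=\max\Big\{1,\;\Big(1+\frac1k\Big)\frac{m-1}{M-1}\Big\}.
\end{equation}
The error is then preserved with $m=\lceil kM/(k+1)\rceil$ messages, which costs at most $\log(1+1/k)$ bits.

\appendix
\section{Proof of Lemma \ref{lem:round}}

The proof is randomised pipage rounding \cite{AS,CCPV}, applied to a set function whose submodularity is known \cite{FG}. We give both steps.

We first show that $G$ is submodular, that is, $G(B\cup\{j\})-G(B)$ does not increase when $B\not\ni j$ grows. The linear part of $G$ has constant increments. For the other part put $N_B=\sum_{l\in B}\proj{x_l}$. The formula $\int_0^\infty\ln(1+a/s^2)\,ds=\pi\sqrt a$ gives
\[
\Tr N_B^{1/2}=\frac1\pi\int_0^\infty\ln\det(I+s^{-2}N_B)\,ds .
\]
Adding $j$ to $B$ increases the integrand by
\[
\ln\big(1+\me{x_j}{(s^2I+N_B)^{-1}}{x_j}\big).
\]
This does not increase when $B$ grows, because inversion reverses the operator order.

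Now regard $F(p)=\EE\,G(R)$ as a function of $p\in[0,1]^K$. It is affine in each coordinate, and at a vertex of the cube it equals $G$ of the corresponding set. For $j\ne l$,
\[
\partial_j\partial_lF=\EE\big[G(R'\cup\{j,l\})-G(R'\cup\{j\})-G(R'\cup\{l\})+G(R')\big]\le0,
\]
where $R'=R\setminus\{j,l\}$. So $F$ is convex along the lines on which only $p_j$ and $p_l$ vary and their sum is constant.

As long as two coordinates $p_j,p_l$ lie strictly between $0$ and $1$, put
\[
\alpha=\min\{1-p_j,\,p_l\},\qquad\alpha'=\min\{p_j,\,1-p_l\}.
\]
With probability $\alpha'/(\alpha+\alpha')$ replace the pair by $(p_j+\alpha,p_l-\alpha)$. Otherwise replace it by $(p_j-\alpha',p_l+\alpha')$. The step has mean zero, so by convexity it does not decrease the expectation of $F$. It preserves $\sum_jp_j$, and it makes at least one more coordinate an integer.

When only one fractional coordinate $p_j$ remains, set it to $1$ with probability $p_j$ and to $0$ otherwise. This leaves the expectation of $F$ unchanged. Before this step at most $d-1$ coordinates equal $1$, because the sum is at most the integer $d$.

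Let $U$ be the set of coordinates that equal $1$ at the end. Then $|U|\le d$ and $\EE\,G(U)\ge\EE\,G(R)$. The procedure has used only the numbers $p_j$.\qed

\end{document}
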